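\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yv}{\mathbf{y}}
\DeclareMathOperator{\rk}{Rk}
\DeclareMathOperator{\Gal}{Gal}

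\title{Good decodable rank metric codes over every separable extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabidulin codes require a cyclic field extension. Their analogues for Abelian extensions, the rank metric Reed--Muller codes, can be far weaker: over a multiquadratic extension of degree $N$, their distance at constant rate is at most $N^{1/2+o(1)}$. We show that good decodable codes need no automorphisms at all. For every separable extension $\LL/\K$ of degree $N$, Galois or not, and every $k\le N$, we give an explicit $\LL$-linear code of length $N$, dimension $k$ and rank distance at least $N-\sqrt{N(k-1)}$. A deterministic polynomial time algorithm corrects every error of rank less than half this bound. It uses a majority vote in which the voters are $\K$-subspaces of $\LL^2$ and the candidates are $\LL$-lines.
\end{abstract}
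\maketitle

\section{Introduction}

Let $\LL/\K$ be a field extension of degree $m$. The \emph{rank} of a vector of $\LL^n$ is the dimension of the $\K$-span of its entries, and a \emph{vector rank metric code} is an $\LL$-subspace of $\LL^n$ with the resulting distance. The central examples are due to Delsarte \cite{Del}, Gabidulin \cite{Gab} and Roth \cite{Roth91}. For $n\le m$ they meet the Singleton bound $d\le n-k+1$ and can be decoded up to half their distance. Both properties hold over any \emph{cyclic} Galois extension \cite{Roth96,ALR}, and the characteristic zero case has been applied to low-rank matrix recovery \cite{MPB}.

Much less is known for other extensions. Augot, Couvreur, Lavauzelle and Neri \cite{ACLN} developed the theory for general Galois groups and introduced rank metric Reed--Muller codes for Abelian ones. Couvreur and Pratihar \cite{CP} decoded these codes up to half their distance by majority voting on Dickson matrices, and Neri and Zampella \cite{NZ} recently studied a sum-rank version. In this line of work a codeword is a polynomial in generators of the Galois group, and the parameters deteriorate as the number of generators grows. For the group $(\ZZ/2\ZZ)^\mu$, of order $N$, a rank metric Reed--Muller code of constant rate has distance at most $N^{1/2+o(1)}$. If $\LL/\K$ has no nontrivial automorphism, the construction is not available.

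For some extensions of number fields one can instead lift a Gabidulin code from the residue field at an inert prime. A Galois extension that is not cyclic has no inert prime, so this does not apply to any of the new extensions considered in \cite{ACLN,CP}. One can also give up $\LL$-linearity: Roth's diagonal construction gives decodable $\K$-linear matrix codes over any large enough field \cite{Roth91,FS,Roth18}. This leaves the following question.

\begin{pb}
Does every separable extension $\LL/\K$ carry $\LL$-linear codes of length $[\LL:\K]$, with constant rate and constant relative rank distance, that can be decoded efficiently?
\end{pb}

To our knowledge this was open already for the fields $\Q(\sqrt{p_1},\dots,\sqrt{p_\mu})$.

\subsection*{Our contribution}
The answer is yes, and suitable Reed--Solomon codes suffice. We identify $\vv\in\LL^n$ with the polynomial $\vv(X)=\sum_{i=0}^{n-1}v_iX^i$.

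\begin{thm}\label{thm:main}
Let $\LL=\K(\alpha)$ have degree $m\ge2$ over $\K$, let $1\le k\le n$ and put $N=\max(m,n)$. Assume that $|\K|>N$, and choose $\gamma\in\K^\times$ of multiplicative order at least $n$, possibly infinite. Let $\delta$ be the least positive integer such that
\begin{equation}\label{eq:delta}
(m-\delta)(n-\delta)\le m(k-1).
\end{equation}
Then the $\LL$-linear code
\begin{equation}\label{eq:code}
\CC(n,k)=\{\cv\in\LL^n:\ \cv(\alpha)=\cv(\gamma\alpha)=\dots=\cv(\gamma^{n-k-1}\alpha)=0\}
\end{equation}
has dimension $k$ and minimum rank distance at least $\delta$. A deterministic algorithm corrects every error of rank at most $\lfloor(\delta-1)/2\rfloor$ using $\OO(N^8)$ operations in $\K$.
\end{thm}

We call $\delta$ the \emph{designed distance}. Every finite separable extension is of the form $\K(\alpha)$. The assumption on $|\K|$ guarantees that $\gamma$ exists, and it excludes only finite fields, where Gabidulin codes already solve the problem.

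For $m=n=N$ we get $\delta=N-\lfloor\sqrt{N(k-1)}\rfloor$. Thus codes of rate $R$ have relative distance at least $1-\sqrt R$, whatever the extension. Over multiquadratic fields, the number of correctable errors at constant rate rises from $N^{1/2+o(1)}$ in \cite{CP} to $\Omega(N)$. For the group $(\ZZ/\nu\ZZ)^2$ with $\nu\to\infty$, the rate at any fixed relative distance is twice that of rank metric Reed--Muller codes.

Couvreur and Pratihar ask for further rank metric codes, over finite or infinite fields, that majority voting can decode \cite[\S 6]{CP}. Theorem~\ref{thm:main} supplies such codes over both kinds of fields, with decoding up to half the designed distance. Over finite fields they are in general not equivalent to Gabidulin codes (Proposition~\ref{pro:notgab}).

The result has two limitations. First, the codes are not shown to meet the Singleton bound. No construction valid for all extensions can meet it (Example~\ref{exa:quartic}), but we do not know whether $1-\sqrt R$ is asymptotically the best universal bound. Second, the decoder is slower than the $\widetilde\OO(N^4)$ algorithm of \cite{CP}. For $m=n=N$ we also give a simpler decoder that corrects $\lfloor(N-k+2)/5\rfloor$ errors in $\widetilde\OO(N^{\omega+1})$ operations, where $\omega<3$ is an exponent for matrix multiplication.

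Several ingredients come from earlier work. Polynomials vanishing at $\alpha,\gamma\alpha,\dots$ underlie the subspace designs of Guruswami and Kopparty \cite{GK}, which were applied to the rank metric in \cite{GWX}. When these points are pairwise non-conjugate, our distance bound can also be obtained by counting zeros of a Wronskian, in the manner of \cite{EH,GK}. The auxiliary matrices used by our decoders form instances of Roth's diagonal codes \cite{Roth91}. Determining unknown syndromes by a majority vote is the method of Feng and Rao \cite{FR}, first used in the rank metric in \cite{CP}.

The new difficulty is that each unknown syndrome is an element of $\LL$, whereas the available relations are only $\K$-linear. Without automorphisms, there is no Dickson matrix to make them $\LL$-linear. We collect the relations into $\K$-subspaces of $\LL^2$ and prove that more than half of their total dimension lies on the $\LL$-line determined by the syndrome. We then find this line using radicals of alternating forms.

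\subsection*{Organization of the article}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:test} introduces test matrices and proves the distance bound. Section~\ref{sec:first} gives the simpler decoder. Section~\ref{sec:vote} describes the majority vote, completes the proof of Theorem~\ref{thm:main} and compares the codes with earlier ones. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[a,b]$ for the set of integers from $a$ to $b$. Coordinates, rows and columns are numbered from $0$. The notation $\widetilde\OO$ hides logarithmic factors.

Throughout, $\LL=\K(\alpha)$ has degree $m\ge2$, so $\alpha\neq 0$. Algorithms are given $\gamma$ and the minimal polynomial of $\alpha$, and represent elements of $\LL$ in the basis $1,\alpha,\dots,\alpha^{m-1}$. An operation in $\LL$ then costs $\widetilde\OO(m)$ operations in $\K$. The symbol $\dim$ without a subscript means dimension over $\K$. We put
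\[
\alpha_j=\gamma^j\alpha\qquad(j\ge0).
\]
Since $\gamma\in\K^\times$, each $\alpha_j$ generates $\LL$ over $\K$.

\subsection{Vector codes}
For $\vv\in\LL^n$, let $\rk(\vv)=\dim\langle v_0,\dots,v_{n-1}\rangle_\K$. The minimum rank distance of an $\LL$-subspace of $\LL^n$ is the least rank of its nonzero elements.

\begin{lem}\label{lem:rank}
Let $\ev\in\LL^n$ have rank at most $t$, and let $w\ge1$.
\begin{enumerate}
\item For every $\Bm\in\K^{w\times n}$ we have $\rk(\Bm\ev)\le t$.
\item The space $\{\Bm\in\K^{w\times n}:\Bm\ev=0\}$ has codimension at most $tw$ in $\K^{w\times n}$.
\item If $\Bm\in\K^{w\times n}$ and $\Bm\ev=0$, then $\rk(\ev)\le n-\rk(\Bm)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the $\K$-span of the entries of $\ev$. The $\K$-linear map $\Bm\mapsto\Bm\ev$ takes its values in $U^w$, which gives (1) and (2). In (3), the rows of $\Bm$ are $\K$-linear relations among the entries of $\ev$.
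\end{proof}

\subsection{Syndromes}
From now on, $\gamma$ has order at least $n$. The points $\alpha_0,\dots,\alpha_{n-1}$ are then distinct, so $\CC(n,k)$ has dimension $k$ over $\LL$. The \emph{syndromes} of a vector $\ev\in\LL^n$ are
\[
S_j=\ev(\alpha_j)\qquad(j\ge0).
\]
If $\yv=\cv+\ev$ with $\cv\in\CC(n,k)$, then $S_j=\yv(\alpha_j)$ for $j<n-k$, so these syndromes are known to the decoder. Once $S_{n-k},\dots,S_{n-1}$ are also known, interpolation yields $\ev$.

\section{Test matrices and the minimum distance}\label{sec:test}

We look for matrices $\Bm$ over $\K$ such that the first syndromes of $\Bm\ev$ can be computed from the first syndromes of $\ev$.

\subsection{Test matrices}
Fix $w\ge1$. For $\Bm\in\K^{w\times n}$, we adopt the convention that $\Bm_{l,i}=0$ when $l\notin[0,w-1]$. For each $a\in\ZZ$ there is a unique polynomial $p_a\in\K[z]$ of degree less than $n$ such that
\[
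\Bm_{i+a,i}=p_a(\gamma^i)\qquad\text{for all }i\in[0,n-1].
\]
Only finitely many $p_a$ are nonzero. Write $p_a=\sum_h p_{a,h}z^h$ and define the Laurent polynomials
\[
\lambda_h^{\Bm}(X)=\sum_{a\in\ZZ}p_{a,h}X^a\in\K[X,X^{-1}].
\]
They depend $\K$-linearly on $\Bm$.

\begin{defn}
For $b\in[0,n-1]$, a \emph{test matrix of order at most $b$} is a matrix $\Bm\in\K^{w\times n}$ for which every $p_a$ has degree at most $b$. These matrices form a $\K$-space $\BB_b$. We put $\BB_{-1}=\{0\}$.
\end{defn}

For $\ev\in\LL^n$ and $j\ge0$, consider the $\K$-linear map
\[
T_j:\K^{w\times n}\longrightarrow\LL,\qquad T_j(\Bm)=(\Bm\ev)(\alpha_j).
\]

\begin{lem}\label{lem:key}
For $\Bm\in\BB_b$ and $j\ge0$,
\begin{equation}\label{eq:key}
T_j(\Bm)=\sum_{h=0}^{b}\lambda_h^{\Bm}(\alpha_j)\,S_{j+h}.
\end{equation}
\end{lem}

\begin{proof}
Summing along the diagonals of $\Bm$ gives
\[
T_j(\Bm)=\sum_{a\in\ZZ}\sum_{i=0}^{n-1}p_a(\gamma^i)\,e_i\,\alpha_j^{i+a}
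=\sum_{h=0}^b\Big(\sum_{a\in\ZZ}p_{a,h}\alpha_j^a\Big)\sum_{i=0}^{n-1}e_i(\gamma^h\alpha_j)^i,
\]
and $\gamma^h\alpha_j=\alpha_{j+h}$.
\end{proof}

The coefficient of the last syndrome in \eqref{eq:key} is $\lambda_b^{\Bm}(\alpha_j)$. The next lemma describes its possible values. Put
\[
I_b=\begin{cases}[-b,\;w-n+b]&\text{if }b\ge n-w,\\ \emptyset&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad m_b=\min(|I_b|,m).
\]

\begin{lem}\label{lem:lead}
Let $b\in[0,n-1]$. On $\BB_b$, the map $\Bm\mapsto\lambda_b^{\Bm}$ has kernel $\BB_{b-1}$ and image $\langle X^a:a\in I_b\rangle_\K$. For every $j\geq 0$, the space $\{\lambda_b^{\Bm}(\alpha_j):\Bm\in\BB_b\}$ has dimension $m_b$.
\end{lem}

\begin{proof}
The statement about the kernel follows from the definition. The polynomials $p_a$ can be chosen independently of each other. Apart from its degree, the only constraint on $p_a$ is that it vanish at $\gamma^i$ for each $i\in[0,n-1]$ with $i+a\notin[0,w-1]$. There are $n-\ell_a$ such indices, where
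\[
\ell_a=\max\big(0,\min(n,\;w,\;n+a,\;w-a)\big).
\]
Hence $p_a$ can have degree exactly $b$ if and only if $\ell_a\ge n-b$. As $n-b\ge1$, this is equivalent to $a\in I_b$. Finally, $\alpha_j$ has degree $m$ over $\K$, so $|I_b|$ consecutive powers of $\alpha_j$ span a space of dimension $m_b$.
\end{proof}

\subsection{The number of rows}
Let $u$ be an integer such that
\begin{equation}\label{eq:u}
0\le u<\min(m,n)\qquad\text{and}\qquad u(m+n-u)<m(n-k+1).
\end{equation}
The second condition is equivalent to $(m-u)(n-u)>m(k-1)$. Since \eqref{eq:delta} holds at $\min(m,n)$ and fails at $0$, the value $u=\delta-1$ satisfies \eqref{eq:u}. For the rest of this section we take
\begin{equation}\label{eq:w}
w=m+n-1-2u\ge1.
\end{equation}

\begin{lem}\label{lem:count}
For every $s\in[n-k,n-1]$ we have $\sum_{b=0}^{s}m_b>uw$.
\end{lem}

\begin{proof}
Let $b_0=\max(0,n-w)=\max(0,2u+1-m)$. Since $u<m$, we have $b_0\le u$. For $b\ge b_0$ we have $|I_b|=m-2(u-b)$. Therefore
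\[
m-m_b=\begin{cases}m&\text{if }b<b_0,\\ 2(u-b)&\text{if }b_0\le b<u,\\ 0&\text{if }b\ge u.\end{cases}
\]
Moreover $\sum_{b=0}^{b_0-1}2(u-b)=b_0(2u+1-b_0)=b_0m$, whether or not $b_0$ is zero. The nonnegative numbers $m-m_b$ thus have total sum $\sum_{b=0}^{u-1}2(u-b)=u(u+1)$. By \eqref{eq:u},
\[
\sum_{b=0}^s m_b\ \ge\ m(n-k+1)-u(u+1)\ >\ u(m+n-u)-u(u+1)=uw.\qedhere
\]
\end{proof}

\subsection{Annihilators of a vector of small rank}
For $\ev\in\LL^n$, put $\NN_b=\{\Bm\in\BB_b:\Bm\ev=0\}$. By \eqref{eq:key}, each element of $\NN_b$ gives a recurrence for the syndromes of $\ev$. If $\ev$ has small rank, many of these recurrences involve a prescribed syndrome $S_s$ as their last term.

\begin{pro}\label{pro:annihilators}
Let $\rk(\ev)\le t$ and $s\in[n-k,n-1]$. Then
\[
\sum_{b=0}^{s}\dim\{\lambda_b^{\Bm}(\alpha_{s-b}):\Bm\in\NN_b\}\ >\ (u-t)w.
\]
\end{pro}

\begin{proof}
Let $\kappa_b=\dim\BB_b-\dim\NN_b$. Then $\kappa_{-1}=0$, and $\kappa_s\le tw$ by Lemma~\ref{lem:rank}(2). The map $\Bm\mapsto\lambda_b^{\Bm}$ has kernel $\BB_{b-1}$ on $\BB_b$ and kernel $\NN_{b-1}$ on $\NN_b$. So the image of $\NN_b$ has codimension $\kappa_b-\kappa_{b-1}$ in the image of $\BB_b$. Evaluation at $\alpha_{s-b}$ cannot increase this codimension. By Lemma~\ref{lem:lead}, the term of index $b$ in the sum is at least $m_b-(\kappa_b-\kappa_{b-1})$. Adding these bounds and applying Lemma~\ref{lem:count} gives a total greater than $uw-\kappa_s\ge(u-t)w$.
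\end{proof}

\begin{thm}\label{thm:distance}
If $\gamma$ has order at least $n$ and $u$ satisfies \eqref{eq:u}, then every nonzero word of $\CC(n,k)$ has rank greater than $u$. In particular, the minimum rank distance is at least $\delta$.
\end{thm}

\begin{proof}
Let $\ev\in\CC(n,k)$ have rank at most $u$. Its syndromes of index less than $n-k$ vanish. Suppose that $s\in[n-k,n-1]$ and that $S_h=0$ for all $h<s$. Proposition~\ref{pro:annihilators} with $t=u$ provides $b\in[0,s]$ and $\Bm\in\NN_b$ with $\lambda_b^{\Bm}(\alpha_{s-b})\ne0$. Equation \eqref{eq:key} reads
\[
0=T_{s-b}(\Bm)=\lambda_b^{\Bm}(\alpha_{s-b})S_s,
\]
so $S_s=0$. By induction $S_0=\dots=S_{n-1}=0$, and hence $\ev=0$.
\end{proof}

\section{A first decoder}\label{sec:first}

A single test matrix already corrects a constant fraction of errors. The argument follows the pattern of error-correcting pairs \cite{MP}. We present it for $m=n$, and it is not needed in Section~\ref{sec:vote}.

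We use the following result of Neiger \cite{Nei}. Consider $r'$ linear congruences in $r$ unknown polynomials over $\K$, where $r'=\OO(r)$ and the coefficients are reduced modulo the respective moduli. If the degrees of the moduli sum to $D$, then the Popov basis of the module of solutions can be computed deterministically in $\widetilde\OO(r^{\omega-1}D)$ operations. This basis contains a nonzero solution of least possible degree.

\begin{thm}\label{thm:fast}
Let $m=n=N$, let $\gamma$ have order at least $2N-1$, and let $t$ be an integer with $1\le t\le(N-k+2)/5$. Then every error of rank at most $t$ in $\CC(N,k)$ can be corrected deterministically in $\widetilde\OO(N^{\omega+1})$ operations in $\K$.
\end{thm}

\begin{proof}
Take $w=2N-1$. The diagonals of index $a\in[0,N-1]$ lie entirely inside a $w\times N$ matrix, and $2t\le N$. Thus every tuple $(\lambda_0,\dots,\lambda_{2t-1})$ of polynomials over $\K$ of degree less than $N$ determines a unique $\Bm\in\BB_{2t-1}$ with $\lambda_h^{\Bm}=\lambda_h$. Given $\yv=\cv+\ev$, the decoder performs two steps.
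\begin{enumerate}
\item Find a nonzero such tuple satisfying
\begin{equation}\label{eq:interp}
\sum_{h=0}^{2t-1}\lambda_h(\alpha_j)S_{j+h}=0\qquad\text{for }j\in[0,3t-2].
\end{equation}
\item For the corresponding $\Bm$, solve the $\LL$-linear system $\Bm\ev'=0$, $\yv-\ev'\in\CC(N,k)$.
\end{enumerate}
The syndromes in \eqref{eq:interp} have index at most $5t-3<N-k$, so they are known. The tuples form a space of dimension $2tN>tw$. By Lemma~\ref{lem:rank}(2), some nonzero tuple gives $\Bm\ev=0$, and it satisfies \eqref{eq:interp} by Lemma~\ref{lem:key}. So the first step succeeds.

Let $\Bm$ come from any solution of \eqref{eq:interp}. By Lemmas~\ref{lem:key} and~\ref{lem:rank}(1), the vector $\Bm\ev$ belongs to $\CC(w,w-3t+1)$ and has rank at most $t$. Since $t(N+w-t)<3tN$, Theorem~\ref{thm:distance} applies to this code with $u=t$ and gives $\Bm\ev=0$. Hence $\ev$ solves the system in the second step.

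To prove uniqueness, consider the least $a$ with $p_a\ne0$. The corresponding diagonal of $\Bm$ has at least $N-(2t-1)$ nonzero entries. Their rows and columns form an invertible triangular submatrix, so $\rk(\Bm)\ge N-2t+1$. By Lemma~\ref{lem:rank}(3), the difference of two solutions is a codeword of rank at most $2t-1$. It is zero by Theorem~\ref{thm:distance}, because
\[
(2t-1)(2N-2t+1)<N(5t-1)\le N(N-k+1).
\]

For the cost, write each $S_{j+h}$ as a polynomial in $\alpha_j$ by rescaling its coefficients. Then \eqref{eq:interp} is a system of $3t-1$ congruences in $2t$ unknowns, modulo the minimal polynomials of the $\alpha_j$, each of degree $N$. It is solved in $\widetilde\OO(t^\omega N)$ operations. Forming $\Bm$ takes $\OO(N^3)$ operations in $\K$. Computing the syndromes and performing the second step take $\widetilde\OO(N^\omega)$ operations in $\LL$.
\end{proof}

\section{Decoding up to half the designed distance}\label{sec:vote}

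In this section the hypotheses of Theorem~\ref{thm:main} hold, $u=\delta-1$, and $w$ is given by \eqref{eq:w}. We receive $\yv=\cv+\ev$, where
\[
\cv\in\CC(n,k)\qquad\text{and}\qquad\rk(\ev)\le t=\lfloor u/2\rfloor.
\]
At this radius, the argument of Section~\ref{sec:first} no longer shows that a test matrix compatible with the known syndromes annihilates $\ev$. We therefore combine test matrices of all orders. Fix $s\in[n-k,n-1]$ and suppose that $S_0,\dots,S_{s-1}$ are known. Our task is to compute $S_s$, or equivalently the $\LL$-line
\[
\Lambda=\{(x,y)\in\LL^2:\ xS_s+y=0\}.
\]

\subsection{Ballot spaces}

\begin{defn}\label{def:ballot}
For $j\in[0,s]$, put $b=s-j$ and
\[
\VV_j=\{\Bm\in\BB_b:\ T_h(\Bm)=0\text{ for all }h<j\}.
\]
The \emph{$j$-th ballot space} is the $\K$-subspace
\[
\Gamma_j=\Big\{\Big(\lambda_b^{\Bm}(\alpha_j),\ \sum_{h=0}^{b-1}\lambda_h^{\Bm}(\alpha_j)S_{j+h}\Big):\ \Bm\in\VV_j\Big\}\subseteq\LL^2.
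\]
\end{defn}

By Lemma~\ref{lem:key}, both $\VV_j$ and $\Gamma_j$ depend only on $S_0,\dots,S_{s-1}$, so the decoder can compute them. The same lemma shows that the point $(x,y)\in\Gamma_j$ attached to $\Bm$ satisfies
\begin{equation}\label{eq:discrepancy}
xS_s+y=T_j(\Bm).
\end{equation}

\begin{pro}\label{pro:half}
More than half of the total dimension of the ballot spaces lies on $\Lambda$:
\[
\sum_{j=0}^s\big(2\dim(\Gamma_j\cap\Lambda)-\dim\Gamma_j\big)>0.
\]
\end{pro}

\begin{proof}
The space $\NN_{s-j}$ is contained in $\VV_j$, and by \eqref{eq:discrepancy} the points attached to its elements lie on $\Lambda$. Considering their first coordinates and applying Proposition~\ref{pro:annihilators}, we get
\begin{equation}\label{eq:on}
\sum_{j=0}^s\dim(\Gamma_j\cap\Lambda)>(u-t)w\ge tw.
\end{equation}

Next let $\mathcal Z_j=\{\Bm\in\K^{w\times n}:T_h(\Bm)=0\text{ for all }h<j\}$. This space contains $\VV_j$. By \eqref{eq:discrepancy}, the map $(x,y)\mapsto xS_s+y$ sends $\Gamma_j$ onto $T_j(\VV_j)$, with kernel $\Gamma_j\cap\Lambda$. Thus
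\[
\dim\Gamma_j-\dim(\Gamma_j\cap\Lambda)=\dim T_j(\VV_j)\le\dim T_j(\mathcal Z_j)=\dim\mathcal Z_j-\dim\mathcal Z_{j+1}.
\]
The right-hand sides add up to the codimension of $\mathcal Z_{s+1}$ in $\K^{w\times n}$. Since $\mathcal Z_{s+1}$ contains every $\Bm$ with $\Bm\ev=0$, Lemma~\ref{lem:rank}(2) gives
\begin{equation}\label{eq:off}
\sum_{j=0}^s\big(\dim\Gamma_j-\dim(\Gamma_j\cap\Lambda)\big)\le tw.
\end{equation}
Subtracting \eqref{eq:off} from \eqref{eq:on} proves the claim.
\end{proof}

\subsection{Extracting a vote from a ballot space}
Two distinct $\LL$-lines meet only in $0$, so the inequality of Proposition~\ref{pro:half} characterizes $\Lambda$. It does not yet give an algorithm, since a ballot space may meet infinitely many lines. Finding a line that contains more than half of a given $\K$-subspace is the decoding problem for a Desarguesian spread code; see \cite{FLP} and its references for finite fields. We need a method that works without automorphisms.

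For a $\K$-subspace $\Gamma\subseteq\LL^2$ and a $\K$-linear form $f:\LL\to\K$, consider the alternating $\K$-bilinear form on $\Gamma$ given by
\[
A_f(v,v')=f(\det(v,v')),
\]
where the determinant is taken over $\LL$. Its \emph{radical} is the set of $v\in\Gamma$ such that $A_f(v,v')=0$ for all $v'\in\Gamma$. We choose $f$ by greedily increasing the rank of $A_f$, as is done in matrix completion \cite{Gee}.

\begin{lem}\label{lem:radical}
Given a basis of $\Gamma$ and $m+1$ distinct elements of $\K$, one can compute in $\OO(m^5)$ operations in $\K$ a form $f$ such that the radical of $A_f$ is contained in an $\LL$-line.
\end{lem}

\begin{proof}
Start with $f=0$, and let $R$ be the radical of $A_f$. If $\det$ vanishes on all pairs from a basis of $R$, then $R$ is contained in an $\LL$-line and we stop.

Otherwise, choose $v,v'\in R$ with $\det(v,v')\ne0$, and a coordinate form $f':\LL\to\K$ that does not vanish on this determinant. Let $W$ be a complement of $R$ in $\Gamma$. The form $A_f$ is nondegenerate on $W$, so $W$ has even dimension and $\operatorname{Pf}(A_f|_W)\ne0$. Here $\operatorname{Pf}$ is the Pfaffian in a fixed basis, equal to $1$ if $W=0$.

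Let $P(z)$ be the Pfaffian of $A_{f+zf'}$ on $W\oplus\K v\oplus\K v'$. This space has dimension at most $2m$, so $\deg P\le m$. Every matrix entry involving $v$ or $v'$ is a multiple of $z$. In the expansion of the Pfaffian over perfect matchings, only those matchings that pair $v$ with $v'$ can therefore contribute to the coefficient of $z$. This coefficient equals
\[
\operatorname{Pf}(A_f|_W)\cdot f'(\det(v,v'))\ne0.
\]
Hence $P(z)\neq0$ for one of the $m+1$ given values of $z$, and for this value $A_{f+zf'}$ has larger rank than $A_f$. We try all the values, replace $f$ by a form $f+zf'$ that increases the rank, and repeat.

The rank is even and at most $2m$, so there are at most $m$ replacements. Each requires $\OO(m)$ eliminations on matrices of size at most $2m$, at a cost of $\OO(m^3)$ each. It also requires $\OO(m^2)$ determinants of size $2$ over $\LL$, at a total cost of $\OO(m^4)$.
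\end{proof}

\subsection{The majority vote}
Apply Lemma~\ref{lem:radical} to each ballot space $\Gamma_j$. Let $f_j$ be the resulting form and $R_j$ the radical. If $R_j\ne0$, it spans an $\LL$-line, and we say that $\Gamma_j$ \emph{casts $\dim R_j$ votes} for this line. If $R_j=0$, it casts no vote.

\begin{pro}\label{pro:majority}
The line $\Lambda$ receives strictly more votes than all other lines together.
\end{pro}

\begin{proof}
The determinant vanishes on pairs of points of $\Lambda$, so $\Gamma_j\cap\Lambda$ is totally isotropic for $A_{f_j}$. Its image in the nondegenerate space $\Gamma_j/R_j$ is also totally isotropic, and thus has at most half the dimension of that space:
\[
\dim(\Gamma_j\cap\Lambda)-\dim(R_j\cap\Lambda)\le\tfrac12(\dim\Gamma_j-\dim R_j).
\]
Equivalently,
\[
2\dim(\Gamma_j\cap\Lambda)-\dim\Gamma_j\le2\dim(R_j\cap\Lambda)-\dim R_j.
\]
Since $R_j$ lies in a single line, the right-hand side equals $\dim R_j$ if $\Gamma_j$ votes for $\Lambda$, and $-\dim R_j$ otherwise. Its sum over $j$ is the number of votes for $\Lambda$ minus the number of other votes. This sum is positive by Proposition~\ref{pro:half}.
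\end{proof}

The complete decoder is as follows.

\medskip
\noindent\textbf{Algorithm.} The input is $\yv=\cv+\ev$ with $\cv\in\CC(n,k)$ and $\rk(\ev)\le\lfloor(\delta-1)/2\rfloor$.
\begin{enumerate}
\item Set $w=m+n+1-2\delta$, and $S_j=\yv(\alpha_j)$ for $0\le j<n-k$.
\item For $s=n-k,\dots,n-1$:
\begin{enumerate}
\item compute the ballot spaces $\Gamma_0,\dots,\Gamma_s$ of Definition~\ref{def:ballot};
\item compute the radicals $R_0,\dots,R_s$ using Lemma~\ref{lem:radical};
\item take a nonzero point $(x,y)$ on the line with a strict majority of the votes, and set $S_s=-y/x$.
\end{enumerate}
\item Interpolate $\ev$ from $\ev(\alpha_j)=S_j$ for $j\in[0,n-1]$, and return $\yv-\ev$.
\end{enumerate}

\subsection{Correctness and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dimension was computed in Section~\ref{sec:prelim}, and the distance bound is Theorem~\ref{thm:distance}. By Proposition~\ref{pro:majority} and induction on $s$, step 2(c) always selects $\Lambda$. Every nonzero point $(x,y)$ of $\Lambda$ has $x\ne0$ and $S_s=-y/x$. So all syndromes are computed correctly and the output is $\cv$.

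There are at most $N^2$ pairs $(s,j)$. For each of them, the proof of Lemma~\ref{lem:lead} gives a basis of $\BB_{s-j}$ consisting of matrices supported on a single diagonal. It has at most $wn<2N^2$ elements. Precompute the powers $\alpha_h^a$ for $0\le h<n$ and $-n<a<w$, at a cost of $\OO(N^4)$. Evaluating \eqref{eq:key} on one basis element then costs $\OO(N^2)$. The linear system defining $\VV_j$ and the map defining $\Gamma_j$ can thus be written down in $\OO(N^5)$ operations. Their matrices have $\OO(N^2)$ rows and columns over $\K$, so Gaussian elimination yields a basis of $\Gamma_j$ in $\OO(N^6)$ operations. The radical costs $\OO(N^5)$ by Lemma~\ref{lem:radical}, which applies because $|\K|>m$. Counting the votes and interpolating cost less. The total is $\OO(N^8)$.
\end{proof}

\subsection{Comparison with previous work}
For a prescribed distance $d\le\min(m,n)$, Theorem~\ref{thm:main} gives a code of dimension
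\begin{equation}\label{eq:dimension}
k=\left\lceil\frac{(m-d+1)(n-d+1)}{m}\right\rceil.
\end{equation}
Its dimension over $\K$ is at least $(m-d+1)(n-d+1)$, which is the dimension of Roth's diagonal matrix codes \cite{Roth91}. So $\LL$-linearity is obtained with no loss of rate relative to those codes. If $n\le m$ and $m>k(n-k)$, then $u=n-k$ satisfies \eqref{eq:u}, and $\CC(n,k)$ meets the Singleton bound.

Now let $\LL/\K$ be Abelian of degree $N$, and take $n=N$. The parameters of rank metric Reed--Muller codes are computed in \cite{ACLN}.
\begin{itemize}
\item For the group $(\ZZ/2\ZZ)^\mu$, the code of order $r$ has dimension $\sum_{i\le r}\binom\mu i$ and distance $2^{\mu-r}$. A fixed rate $R\in(0,1)$ forces $r\ge\mu/2-\OO(\sqrt\mu)$, so the distance is at most $N^{1/2+o(1)}$. Ours is at least $(1-\sqrt R)N$.
\item For the group $(\ZZ/\nu\ZZ)^2$, the code of order $r<\nu$ has dimension $\binom{r+2}2$ and distance $\nu(\nu-r)$. If $r/\nu\to\rho\in(0,1)$, its rate tends to $\rho^2/2$. At the same distance, the rate given by \eqref{eq:dimension} tends to $\rho^2$.
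\end{itemize}
The table compares codes of equal length and dimension. Its first row is the example used for comparison in \cite{CP}.

\begin{center}
\begin{tabular}{lcccccc}
\toprule
&&&\multicolumn{2}{c}{Reed--Muller \cite{ACLN,CP}}&\multicolumn{2}{c}{Theorem~\ref{thm:main}}\\
Galois group&$N$&$k$&distance&radius&$\delta$&radius\\
\midrule
$(\ZZ/7\ZZ)^2$&49&15&21&10&23&11\\
$(\ZZ/2\ZZ)^8$&256&93&32&15&103&51\\
$(\ZZ/2\ZZ)^{10}$&1024&386&64&31&397&198\\
\bottomrule
\end{tabular}
\end{center}

Automorphisms can still help. Gabidulin codes exceed \eqref{eq:dimension} in general, and so does the Reed--Muller code of order one for $(\ZZ/\nu\ZZ)^2$ with $\nu\ge3$. However, some loss relative to the Singleton bound is unavoidable in a statement about all extensions.

\begin{exa}\label{exa:quartic}
Let $\K$ be the quadratic closure of $\Q$. Let $\alpha$ be a root of a rational quartic with Galois group $\mathfrak S_4$. Over $\K$, the Galois group of this quartic is a normal subgroup of $\mathfrak S_4$ whose quotient is a $2$-group. It therefore contains $\mathfrak A_4$, and $\LL=\K(\alpha)$ has degree $4$.

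Consider any $\LL$-linear code of length $4$ and dimension $2$, with parity-check matrix $\Hm\in\LL^{2\times4}$. The $\K$-linear map
\[
\textstyle\bigwedge^2\K^4\longrightarrow\LL,\qquad v\wedge v'\longmapsto\det(\Hm v,\Hm v')
\]
has a kernel of dimension at least $2$. Since $\K$ is quadratically closed, the Pl\"ucker quadratic form has a nontrivial zero on this kernel. This zero is a decomposable tensor $v\wedge v'\neq0$. Some nontrivial $\LL$-linear combination of $v$ and $v'$ is then a codeword, and it has rank at most $2$.

For this extension, the largest dimensions of $\LL$-linear codes of length $4$ and distance at least $1,2,3,4$ are consequently $4,3,1,1$. These are exactly the values of \eqref{eq:dimension}.
\end{exa}

Finally, we compare with Gabidulin codes over finite fields. For $\sigma\in\Gal(\F_{q^m}/\F_q)$, the number $\dim_\LL(\CC\cap\sigma(\CC))$ is unchanged when $\CC$ is transformed by $\mathrm{GL}_n(\F_q)$ or by a field automorphism. For a generalized Gabidulin code of dimension $k<n$, it equals $k-1$ for some generator $\sigma$ of the Galois group. This property underlies Overbeck's attack \cite{Ove}.

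\begin{pro}\label{pro:notgab}
Let $\K=\F_q$ with $\gcd(m,q-1)=1$, and let $\CC=\CC(n,k)$. For every nontrivial $\sigma\in\Gal(\LL/\K)$,
\[
\dim_\LL(\CC\cap\sigma(\CC))=\max(2k-n,0).
\]
In particular, for $2\le k\le n-2$, the code $\CC$ is not equivalent to a generalized Gabidulin code under the transformations above.
\end{pro}

\begin{proof}
Suppose that $\sigma(\alpha)=c\alpha$ with $c\in\F_q^\times$. Taking norms gives $c^m=1$, hence $c=1$. This is impossible because $\alpha$ generates $\LL$. The $2(n-k)$ points $\alpha_j$ and $\sigma(\alpha_j)$, for $j<n-k$, are therefore distinct. The intersection consists of the polynomials of degree less than $n$ that vanish at all of them, which gives its dimension. For $2\le k\le n-2$, this dimension is less than $k-1$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Every finite separable extension carries explicit linear rank metric codes of full length, rate $R$ and relative distance at least $1-\sqrt R$, decodable in polynomial time up to half this bound. Three questions remain.
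\begin{itemize}
\item Is there a sequence of extensions of growing degree for which $1-\sqrt R$ is asymptotically optimal? In the other direction, can the Singleton bound be attained over multiquadratic extensions of $\Q$?
\item Can the radius of Theorem~\ref{thm:main} be reached at the cost of Theorem~\ref{thm:fast}? Our algorithm recomputes every ballot space from scratch and ignores the structure of the linear systems.
\item Can the structure of these codes be hidden well enough for cryptographic use? Proposition~\ref{pro:notgab} concerns a single invariant and does not establish security.
\end{itemize}

\end{document}
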